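\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newcommand{\G}{\mathcal{G}_{2}(S)}
\newcommand{\ch}{{\rm ch}}

\title{Geometric Biplane Graphs:\\ The Exact Threshold for 5-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biplane graph is a straight-line graph whose edges can be split into two crossing-free layers. Garc\'{\i}a et al.\ proved that every set of at least 1352079 points in the plane in general position admits a 5-connected biplane graph, and announced that this number can be lowered to 137, and possibly to 27. We show that the exact threshold is 14. More precisely, a set of at least 12 points in general position admits a 5-connected biplane graph unless it consists of 13 points in convex position. Hence all $n$-element sets admit such a graph if and only if $n=12$ or $n\geq 14$.
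\end{abstract}

\section{Introduction}

Throughout this paper, $S$ is a finite set of points in the plane with no three on a line (\emph{general position}), and $\ch(S)$ is its convex hull. A \emph{geometric graph} on $S$ has vertex set $S$ and straight segments as edges. It is \emph{plane} if its edges are pairwise noncrossing, and \emph{biplane} if it is the union of two plane graphs on $S$, called its \emph{layers}. We write $\G$ for the family of biplane graphs on $S$.

How highly connected can a graph on a prescribed point set be? With one layer, only 2-connectivity can be guaranteed, because of the sets in convex position; see~\cite{DGR} for a characterization of the sets that have a 4-connected triangulation. The problem for two layers was studied by Garc\'{\i}a, Hurtado, Korman, Matos, Saumell, Silveira, Tejel, and T\'oth~\cite{BI,BII}. A variant that bounds the number of crossings per edge, instead of the number of layers, was recently considered by Akitaya et al.~\cite{Price}.

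It is shown in~\cite{BII} that a set in convex position never admits a 6-connected biplane graph, and that $\G$ contains a 5-connected graph whenever some 14 points of $S$ are in convex position. By the known bounds for the Erd\H{o}s--Szekeres problem, this covers all sets of at least 1352079 points. Those bounds have since been improved asymptotically~\cite{HSS,Suk}, but no such improvement can bring the threshold below $4097$, since there are sets of $2^{12}$ points with no convex 14-gon~\cite{ES}. The concluding section of~\cite{BII} announces that the threshold can be lowered to 137, and possibly to 27, with the help of 4-connected plane graphs. We are not aware of a published proof of either bound. In the other direction, 13 points in convex position admit no 5-connected biplane graph~\cite{BII}.

We prove that this last example is the only obstruction with 12 or more points (Theorem~\ref{thm:main}), so the threshold is exactly 14. We use two results of~\cite{BII}: the solution for convex position and a lemma for inserting an interior point. The main new ingredient is a construction for arbitrary sets of 12 points, which removes the need for a large convex subset. No computer search is involved.

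\smallskip\noindent{\bf Organization.}
Section~\ref{sec:main} opens with the statement of the theorem and the earlier results that we need. Three classes of point sets are treated in Sections~\ref{ssec:deep}--\ref{ssec:fourteen}, and the general case is reduced to them in Section~\ref{ssec:all}. Section~\ref{sec:conclusion} describes the questions that remain open.

\section{Drawing 5-Connected Biplane Graphs}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n\geq 12$ points in the plane in general position. Then $\G$ contains a 5-connected graph if and only if $S$ is not a set of 13 points in convex position.
\end{theorem}

Together with Lemma~\ref{lem:convex} below, this decides for every $n$ whether all $n$-element sets admit such a graph.

\begin{corollary}\label{cor:main}
Every set of $n$ points in the plane in general position admits a 5-connected biplane graph if and only if $n=12$ or $n\geq 14$.
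\end{corollary}

\paragraph{Outline.}
We delete interior points one at a time, in an order that allows us to put them back. Apart from convex position, this leaves two base cases: 12 arbitrary points, and a convex 13-gon with one point inside. The first takes most of the work. If deleting one more interior point leaves a set with a sufficiently central point, we can join that point to all others. If not, we sort the 12 points around a centerpoint and try to draw the icosahedron in this order. The attempt can fail in six places, and we repair each failure by a local change.

\paragraph{Preliminaries.}
We call $S$ \emph{good} if $\G$ contains a 5-connected graph. A point of $S$ is a \emph{hull vertex} if it is a vertex of $\ch(S)$, and an \emph{interior point} otherwise. An interior point is \emph{removable} if it does not lie in the convex hull of the other interior points. Every set that is not in convex position has a removable point.

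\begin{lemma}[{\cite[Theorem~1]{BII}}]\label{lem:convex}
A set of $n$ points in convex position is good if and only if $n=12$ or $n\geq 14$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~5]{BII}}]\label{lem:insert}
If $s$ is a removable point of $S$ and $S\setminus\{s\}$ is good, then $S$ is good.
\end{lemma}

Let $C_m^2$ be the graph obtained from a cycle of length $m\geq 6$ by joining all pairs of vertices at distance two. This graph is 4-connected~\cite{Harary}. The graph $C_{2k}^2$ is an antiprism: it consists of two $k$-cycles and a zigzag $2k$-cycle between them. Let $D_k$ be obtained from it by adding two \emph{poles}, one joined to all vertices of the first $k$-cycle and the other to all vertices of the second. For example, $D_5$ is the graph of the icosahedron. The following fact is standard.

\begin{property}\label{pro:antiprism}
For $k\geq 5$, the graph $D_k$ is 5-connected.
\end{property}

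Indeed, delete at most four vertices. If at most three of them are in the antiprism, then the rest of the antiprism is connected and contains a neighbor of each pole. Otherwise both poles survive, every other vertex is adjacent to a pole, and one of $k$ disjoint edges between the two $k$-cycles survives.

\subsection{Point Sets with a Deep Point}\label{ssec:deep}

A point $p\in S$ is \emph{deep} in $S$ if every open halfplane with $p$ on its boundary contains at least two points of $S$. A deep point is necessarily an interior point. The graph in the next lemma appears in~\cite[Section~3.1]{BII} for a regular polygon and its center. We observe that it can be drawn around any deep point.

\begin{lemma}\label{lem:deep}
If $|S|\geq 7$ is odd and $S$ has a deep point, then $S$ is good.
\end{lemma}
\begin{proof}
Let $p$ be deep, and let $x_0,\ldots,x_{m-1}$ be the other points in counterclockwise order around $p$, with indices modulo the even number $m$. The counterclockwise angle at $p$ from $x_i$ to $x_{i+2}$ is less than $\pi$. Otherwise it would contain an open halfplane, with $p$ on its boundary, that has no point of $S$ except possibly $x_{i+1}$.

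Put the edges $px_i$, $x_ix_{i+1}$, and $x_ix_{i+2}$ in the first layer if $i$ is even, and in the second layer if $i$ is odd. In either layer, the rays that extend the edges incident to $p$ cut the plane into convex wedges. The remaining edges lie in these wedges, two in each, and the two edges in a wedge share an endpoint. Thus both layers are plane. Their union is $C_m^2$ together with a vertex adjacent to all others, so it is 5-connected.
\end{proof}

We shall apply Lemma~\ref{lem:deep} to 11-element subsets of a 12-element set. For this, we need to know that a deep point survives most deletions.

\begin{lemma}\label{lem:survive}
Let $|S|=12$, let $p$ be deep in $S$, and let $r_1,r_2,r_3$ be three other interior points. Then $p$ is deep in $S\setminus\{r_i\}$ for some $i$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $i$ there is an open halfplane $H_i$, with $p$ on its boundary, that contains $r_i$ and exactly one other point of $S$. The other point must be a hull vertex. Hence $r_i\notin H_j$ for $i\neq j$.

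The three halfplanes contain at most six points of $S$, so some $y\in S\setminus\{p\}$ lies in none of them. Measure angles around $p$ starting from the direction of $y$. Each $H_i$ corresponds to an interval $(\alpha_i,\alpha_i+\pi)$, and we may assume $0\leq\alpha_1\leq\alpha_2\leq\alpha_3\leq\pi$. The angle of $r_2$ is not $\pi$, by general position. If it is less than $\pi$, then $r_2\in H_1$, and if it is greater, then $r_2\in H_3$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:reduce}
Every set $S$ of 12 points is good or satisfies both of the following conditions.
\begin{itemize}\itemsep 0pt
\item[{\rm (i)}] For every interior point $q$ of $S$, the set $S\setminus\{q\}$ has no deep point.
\item[{\rm (ii)}] If $S$ has at least four interior points, then $S$ has no deep point.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that $S$ is not good. By Lemmas~\ref{lem:insert} and~\ref{lem:deep}, the set $S\setminus\{q\}$ has no deep point when $q$ is removable. Suppose that some interior point $p$ is not removable. Then $p$ lies inside a triangle spanned by three removable points. Every open halfplane with $p$ on its boundary contains one of these three points and also a hull vertex, so $p$ is deep. By Lemma~\ref{lem:survive}, it remains deep after one of the three is deleted, a contradiction. Hence all interior points are removable, and (i) holds. Condition (ii) follows from (i) and Lemma~\ref{lem:survive}.
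\end{proof}

\subsection{Sets of Twelve Points}\label{ssec:twelve}

\begin{theorem}\label{thm:twelve}
Every set of 12 points in the plane in general position is good.
\end{theorem}

The proof occupies this subsection. By Lemma~\ref{lem:reduce}, we may fix a set $S$ of 12 points that satisfies (i) and (ii). We construct a graph $G\in\G$ in three steps, and then show that it is 5-connected.

\paragraph{Choosing a center.}
The usual proof of the centerpoint theorem (see~\cite[Chapter~1]{Mat}) gives the following.

\begin{lemma}\label{lem:center}
There is a point $o$, not collinear with any two points of $S$, such that every open halfplane whose closure contains $o$ contains at least four points of $S$.
\end{lemma}
\begin{proof}
Any three 9-element subsets of $S$ share at least three points, so the interiors of their convex hulls intersect. By Helly's theorem, the interiors of the convex hulls of all 9-element subsets have a nonempty open intersection. Choose $o$ in it, avoiding the lines spanned by $S$. If an open halfplane contains at most three points of $S$, then its complement contains nine, and hence has $o$ in its interior.
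\end{proof}

Note that $o$ lies in the interior of $\ch(S)$. Label the points $v_0,\ldots,v_{11}$ counterclockwise around $o$, with indices modulo 12. Shifting the labels by one if necessary, we may assume that at most half of the interior points have odd indices. Condition (ii) then yields the following.

\begin{property}\label{pro:odd}
If two interior points have odd indices, then $S$ has no deep point.
\end{property}

For distinct $a,b\in S$, let $T(a,b)$ be the open triangle with corners $o$, $a$, and $b$. Every point of $S$ in $T(a,b)$ is an interior point. We use these triangles to recognize deep points.

\begin{lemma}\label{lem:test}
Let $x\in S$.
\begin{itemize}\itemsep 0pt
\item[{\rm (a)}] If $x\in T(a,b)$ for two interior points $a,b$, then $x$ is deep in $S$.
\item[{\rm (b)}] If $x\in T(a,b)\cap T(c,d)$ for four distinct points $a,b,c,d\in S$, then $x$ is deep in $S$, and also in $S\setminus\{q\}$ for every $q\in S\setminus\{x,a,b,c,d\}$.
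\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be an open halfplane with $x$ on its boundary. If $o\in H$, then $H$ contains at least four points of $S$. Otherwise $H$ contains $a$ or $b$. In addition, it contains a hull vertex in case (a), and $c$ or $d$ in case (b).
\end{proof}

Let $\rho_i$ be the ray from $o$ through $v_i$. By Lemma~\ref{lem:center}, the counterclockwise angle from $\rho_i$ to $\rho_{i+4}$ is less than $\pi$. For $i<j<k\leq i+4$, the segment $v_iv_k$ therefore crosses $\rho_j$. We say that $v_j$ is \emph{below} $v_iv_k$ if $v_j\in T(v_i,v_k)$, and \emph{above} $v_iv_k$ otherwise.

\paragraph{Step 1: drawing the blocks.}
Our model is the abstract graph $I$ formed by the cycle $(v_0,\ldots,v_{11})$ and the edges
\[
v_jv_{j+4},\qquad v_{j+1}v_{j+3},\qquad v_{j+1}v_{j+4}\qquad (j\mbox{ even}).
\]
This is the icosahedron $D_5$. Its poles are $v_0$ and $v_6$, and the corresponding 5-cycles are $(v_1,v_4,v_8,v_9,v_{11})$ and $(v_3,v_5,v_7,v_{10},v_2)$.

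For even $j$, \emph{block $j$} consists of the points $v_j,\ldots,v_{j+4}$. Blocks 0, 4, and 8 belong to the first layer, and blocks 2, 6, and 10 to the second. We describe the construction for block 0; for block $j$, add $j$ to all indices. All our assumptions are invariant under such an even shift.

In the layer of block 0, we always draw the edges $v_0v_1$, $v_1v_4$, and $v_3v_4$. We draw further edges in the same layer according to the \emph{type} of the block, as follows (see Figure~\ref{fig:types}).

\begin{center}
\begin{tabular}{c|l|l}
Type & Position of the points & Further edges\\ \hline
A & $v_1$ and $v_3$ both above or both below $v_0v_4$ & $v_0v_4,\ v_1v_3$\\
B & $v_1$ below and $v_3$ above $v_0v_4$ & $v_0v_4,\ v_0v_3$\\
C & $v_1$ above and $v_3$ below $v_0v_4$; $v_2$ above $v_1v_3$ & $v_1v_3,\ v_0v_3,\ v_2v_4$\\
D & $v_1$ above and $v_3$ below $v_0v_4$; $v_2$ below $v_1v_3$ & $v_0v_4$
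\end{tabular}
\end{center}

\begin{figure}[htb]
\centering
\newcommand{\blockpts}[7]{%
\coordinate (p0) at (0,0); \coordinate (p1) at (0.6,#1);
\coordinate (p2) at (1.2,#3); \coordinate (p3) at (1.8,#5);
\coordinate (p4) at (2.4,0);
\foreach \k in {0,1,2,3,4} {\fill (p\k) circle (1.7pt);}
\node[below] at (p0) {$v_0$}; \node[#2] at (p1) {$v_1$};
\node[#4] at (p2) {$v_2$}; \node[#6] at (p3) {$v_3$};
\node[below] at (p4) {$v_4$};
\draw (p0)--(p1)--(p4)--(p3);
\node at (1.2,-1.7) {Type #7};}
\begin{tikzpicture}[scale=0.9,font=\small]
\begin{scope}
\blockpts{0.8}{above}{1.1}{above}{0.8}{above}{A}
\draw (p0)--(p4) (p1)--(p3);
\end{scope}
\begin{scope}[xshift=3.5cm]
\blockpts{-0.6}{below left}{1.1}{above}{0.8}{above}{B}
\draw (p4)--(p0)--(p3); \draw[->] (p1)--(0.9,-1.2);
\end{scope}
\begin{scope}[xshift=7cm]
\blockpts{0.8}{above}{1.1}{above}{-0.6}{below}{C}
\draw (p1)--(p3)--(p0) (p2)--(p4);
\end{scope}
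\begin{scope}[xshift=10.5cm]
\blockpts{0.8}{above}{-0.7}{below}{-0.6}{below}{D}
\draw (p0)--(p4); \draw[dashed] (p1)--(p3);
\end{scope}
\end{tikzpicture}
\caption{The four types of blocks, with $o$ far below the picture. The dashed edge is added to the other layer in Step~2. The arrow stands for an edge added in Step~3.}
\label{fig:types}
\end{figure}

The edges of a block do not cross. The edges $v_0v_1$ and $v_3v_4$ never cross, as they lie on opposite sides of the line through $o$ and $v_2$. We check the other pairs of edges without a common endpoint.
\begin{itemize}\itemsep 0pt
\item In type A, the edge $v_1v_3$ lies on one side of the line $v_0v_4$.
\item In type B, the line $v_0v_4$ separates $v_1v_4$ from $v_0v_3$.
\item In type C, the segment $v_0v_4$ meets $\rho_1$ before $v_1$ and meets $\rho_3$ beyond $v_3$. So $v_0$ is on the same side of the line $v_1v_3$ as $o$, whereas $v_4$ is on the opposite side, and so is $v_2$. The edges on the first side all contain $v_0$, and those on the second side all contain $v_4$.
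\item In type D, there is no other such pair.
\end{itemize}
The three blocks of a layer lie in wedges with disjoint interiors. Hence both layers are plane after Step~1.

\paragraph{Step 2: completing the blocks of type D.}
For every block $j$ of type D, add the edge $v_{j+1}v_{j+3}$ to the layer that does \emph{not} contain block $j$. We call these edges \emph{displaced}.

\begin{lemma}\label{lem:displaced}
Both layers are plane after Step~2.
\end{lemma}
\begin{proof}
Suppose that block 0 has type D. Then $v_3\in T(v_0,v_4)$ and $v_2\in T(v_1,v_3)$, so $v_2$ and $v_3$ are interior points.

First, $v_1$ is a hull vertex. Otherwise $v_1$ and $v_3$ would be interior points with odd indices, and $v_2$ would be deep by Lemma~\ref{lem:test}(a), contrary to Property~\ref{pro:odd}.

Second, $v_3$ is above both $v_2v_5$ and $v_2v_6$. Suppose instead that $v_3\in T(v_2,y)$ with $y\in\{v_5,v_6\}$. Taking $o$ as the origin, write $v_3=\alpha v_2+\beta y$ and $v_2=\gamma v_1+\delta v_3$, where all coefficients are positive, $\alpha+\beta<1$, and $\gamma+\delta<1$. Then
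\[
(1-\alpha\delta)\,v_3=\alpha\gamma\, v_1+\beta\, y
\qquad\mbox{and}\qquad \alpha\gamma+\beta<1-\alpha\delta .
\]
Thus $v_3\in T(v_1,y)\cap T(v_0,v_4)$. By Lemma~\ref{lem:test}(b), the point $v_3$ is deep in $S\setminus\{v_2\}$, contrary to condition (i).

Now consider the edges of the second layer that enter the open wedge between $\rho_1$ and $\rho_3$ and are incident to neither $v_1$ nor $v_3$. Only these can cross $v_1v_3$. None of them is displaced, so they are among
\[
v_{10}v_2,\quad v_{11}v_2,\quad v_0v_2,\quad v_2v_5,\quad v_2v_6 .
\]
The first three meet $\rho_1$ strictly between $o$ and $v_1$, because $v_1$ is a hull vertex. The last two meet $\rho_3$ strictly between $o$ and $v_3$, as we have just shown. All five end at $v_2\in T(v_1,v_3)$. Within the open wedge they therefore stay in $T(v_1,v_3)$, and do not cross $v_1v_3$.
\end{proof}

\paragraph{Step 3: completing the blocks of type B.}
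In a block $j$ of type B, the point $v_{j+1}$ has lost its neighbor $v_{j+3}$. We find a replacement.

\begin{lemma}\label{lem:inner}
Edges can be added to the two layers, keeping both plane, so that for every block $j$ of type B, the point $v_{j+1}$ is adjacent to at least one of $v_{j+5}$, $v_{j+7}$, $v_{j+8}$, and $v_{j+9}$.
\end{lemma}
\begin{proof}
We treat each layer separately, adding to it the edges required by its own blocks. By symmetry, it suffices to consider the first layer and to assume that block 0 has type B. Let $L$ be this layer after Step~2, and let $\Delta$ be the open triangle $v_0v_4v_8$. Then $o\in\Delta$. For $j\in\{0,4,8\}$, each of $v_{j+1},v_{j+2},v_{j+3}$ lies in $\Delta$ if and only if it is below $v_jv_{j+4}$. In particular, $v_1\in\Delta$ and $v_3\notin\Delta$.

Call $x\in S$ \emph{exposed} if no edge of $L$ crosses the segment $ox$. If $x$ and $y$ are exposed, then an edge of $L$ that enters $T(x,y)$ through $xy$ cannot leave it. Hence
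\begin{equation}\label{eq:exposed}
\mbox{every edge of $L$ that crosses $xy$ has an endpoint in $T(x,y)$.}
\end{equation}
The displaced edges in $L$ cross no rays $\rho_i$ other than $\rho_0$, $\rho_4$, and $\rho_8$. For $j\in\{0,4,8\}$, the following points are therefore exposed.
\begin{itemize}\itemsep 0pt
\item The point $v_j$. Only a displaced edge $v_{j-1}v_{j+1}$ can cross $\rho_j$, and $v_j$ is below it by the definition of type D.
\item The point $v_{j+1}$, if it lies in $\Delta$. In this case block $j$ has type A or B. The ray $\rho_{j+1}$ is crossed only by $v_jv_{j+4}$ and, in type B, by $v_jv_{j+3}$. These edges avoid $\Delta$.
\item The point $v_{j+3}$, if block $j$ has type C or D. This point lies in $\Delta$. The ray $\rho_{j+3}$ can be crossed only by $v_jv_{j+4}$ and $v_{j+1}v_{j+4}$, which avoid $\Delta$, and, in type C, by $v_{j+2}v_{j+4}$, which is separated from $o$ by the line $v_{j+1}v_{j+3}$.
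\end{itemize}

\paragraph{Case 1: at least one of $v_5$, $v_7$, $v_9$ lies in $\Delta$.}
Since also $v_1\in\Delta$, the set $S$ has no deep point by Property~\ref{pro:odd}. By Lemma~\ref{lem:test}(a) and~\eqref{eq:exposed}, a segment between two exposed interior points crosses no edge of $L$.

If $v_5$ or $v_9$ lies in $\Delta$, join every two points of $\{v_1,v_5,v_9\}\cap\Delta$. The new edges form a single segment or a triangle, and they serve all blocks of type B in this layer. Otherwise, block 0 is the only block of type B in the layer, and block 4 has type C or D. Then $v_7$ is exposed, and we add $v_1v_7$.

\paragraph{Case 2: none of $v_5$, $v_7$, $v_9$ lies in $\Delta$.}
Block 0 is the only block of type B in the layer, and block 4 has type A. We add $v_1v_8$. Suppose that it crosses an edge of $L$. By~\eqref{eq:exposed}, that edge has an endpoint $z\in T(v_1,v_8)\subset\Delta$, so $z\in\{v_2,v_6,v_{10},v_{11}\}$. The points $v_2$ and $v_6$ are isolated in $L$, and so is $v_{10}$ unless block 8 has type C. Thus $z\in\{v_{10},v_{11}\}$, and in either case $v_{11}\in\Delta$. By Property~\ref{pro:odd}, the set $S$ has no deep point.

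On the other hand, $v_9$ is above $v_8v_0$, so the segment $v_9v_0$ avoids $\Delta$. Since $z\in\Delta$, the point $z$ is below $v_9v_0$. Hence $z\in T(v_9,v_0)\cap T(v_1,v_8)$, and $z$ is deep by Lemma~\ref{lem:test}(b), a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:twelve}.}
\begin{proof}
Let $G\in\G$ be the graph obtained after Step~3. It contains all edges of $I$, with two kinds of exceptions: $v_{j+1}v_{j+3}$ may be missing if block $j$ has type B, and $v_jv_{j+4}$ may be missing if block $j$ has type C. We show that the endpoints of every missing edge are joined by five internally disjoint paths in $G$. This suffices: for any set $X$ of at most four vertices, $I-X$ is connected by Property~\ref{pro:antiprism}, and the endpoints of each of its edges are then connected in $G-X$.

We use the following form of Menger's theorem: in a 2-connected graph, any two 2-element vertex sets are joined by two disjoint paths, where a path may be a single vertex. By symmetry, we may assume that the missing edge belongs to block 0.

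\paragraph{Case 1: block 0 has type B, and $v_1v_3$ is missing.}
The common neighbors $v_0$, $v_2$, and $v_4$ give three paths from $v_1$ to $v_3$. Let $Y=\{v_5,\ldots,v_{11}\}$. The induced subgraph $G[Y]$ contains the cycle
\[
Z=(v_5,v_6,v_7,v_{10},v_9,v_8).
\]
The remaining vertex $v_{11}$ is adjacent to $v_{10}$, and also to $v_8$ or $v_9$, according to whether or not block 8 has type B. So $G[Y]$ is 2-connected.

The vertex $v_1$ has two neighbors in $Y$. One is in $\{v_5,v_7,v_8,v_9\}$, by Lemma~\ref{lem:inner}. The other is $v_{10}$ if block 10 has type B, and $v_{11}$ otherwise. The vertex $v_3$ also has two neighbors in $Y$. One is $v_6$. The other is in $\{v_7,v_9,v_{10},v_{11}\}$ if block 2 has type B, by Lemma~\ref{lem:inner}, and it is $v_5$ otherwise. Menger's theorem gives two more paths through $Y$.

\paragraph{Case 2: block 0 has type C, and $v_0v_4$ is missing.}
The graph $G$ contains the three paths $(v_0,v_1,v_4)$, $(v_0,v_3,v_4)$, and $(v_0,v_{11},v_2,v_4)$, all of which avoid the cycle $Z$. The vertex $v_4$ is adjacent to $v_5$, and also to $v_7$ or $v_8$, according to whether or not block 4 has type C. The vertex $v_0$ is adjacent to $v_9$, and also to $v_{10}$ or $v_8$, according to whether or not block 8 has type C. So each of $v_0$ and $v_4$ has two neighbors on $Z$, and we obtain two more paths through $Z$.
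\end{proof}

\subsection{Thirteen Hull Vertices and One Interior Point}\label{ssec:fourteen}

Lemma~\ref{lem:insert} is of no use for these sets, since the 13 hull vertices alone do not form a good set. Instead, we draw $D_6$ minus a pole on the hull vertices, along a Hamiltonian cycle as in a two-page book embedding~\cite{BK}. We then rotate the labels so that the interior point can serve as the missing pole.

\begin{lemma}\label{lem:fourteen}
If $S$ consists of 13 hull vertices and one interior point $p$, then $S$ is good.
\end{lemma}
\begin{proof}
Label the hull vertices $0,1,\ldots,12$ counterclockwise, and let $Q$ be the convex hexagon $(0,1,2,7,9,11)$. We claim that the starting point of the labeling can be chosen so that $p\in Q$.

Every diagonal of $\ch(S)$ cuts off a polygon that contains $p$. Choose a diagonal $ab$ for which the number $d\geq 2$ of edges of $\ch(S)$ in this polygon is smallest. Each side of $Q$ that is a diagonal separates at most five hull edges from the interior of $Q$. So if $d\geq 6$, then $p\in Q$ for every labeling. Suppose that $d\leq 5$. For every hull vertex $c$ strictly between $a$ and $b$ on the arc with $d$ edges, $p$ lies in the triangle $acb$; otherwise $ac$ or $cb$ would contradict the choice of $ab$. Now
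\[
(0,1,2),\qquad (11,0,1),\qquad (11,0,2),\qquad (9,11,1)
\]
are triples of vertices of $Q$ that span counterclockwise arcs with 2, 3, 4, and 5 edges, respectively. Rotate the labels so that the arc between $a$ and $b$ becomes the arc of the same length in this list. Then $p$ lies in a triangle contained in $Q$, which proves the claim.

In the first layer, draw the edges of $\ch(S)$, the six edges from $p$ to the vertices of $Q$, and the diagonals
\[
(2,7),\ (7,9),\ (9,11),\ (0,11),\ (2,6),\ (3,6),\ (3,5).
\]
In the second layer, draw the diagonals
\[
(1,3),\ (1,4),\ (0,4),\ (4,12),\ (5,12),\ (5,10),\ (5,8),\ (6,8),\ (8,10),\ (10,12).
\]
No two diagonals in the same list cross, and no diagonal in the first list enters the interior of $Q$. So both layers are plane. Their union is $D_6$: the pole $p$ is joined to the cycle $(0,1,2,7,9,11)$, the pole $5$ is joined to the cycle $(4,3,6,8,10,12)$, and the zigzag cycle is $(0,4,1,3,2,6,7,8,9,10,11,12)$. It is 5-connected by Property~\ref{pro:antiprism}.
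\end{proof}

\subsection{Point Sets of Arbitrary Size}\label{ssec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sets in convex position are covered by Lemma~\ref{lem:convex}. We show by induction on $n$ that every other set $S$ of $n\geq 12$ points is good. The case $n=12$ follows from Theorem~\ref{thm:twelve}. Let $n\geq 13$, and let $s$ be a removable point of $S$. If $S\setminus\{s\}$ consists of 13 points in convex position, then $S$ is good by Lemma~\ref{lem:fourteen}. Otherwise $S\setminus\{s\}$ is good, by Lemma~\ref{lem:convex} or by induction, and so $S$ is good by Lemma~\ref{lem:insert}.
\end{proof}

\paragraph{Remark.}
The constructions behind Lemmas~\ref{lem:convex} and~\ref{lem:insert} take polynomial time~\cite{BII}, and our two base cases have constant size. Sets of at most 11 points can be handled by exhaustive search. Hence there is a polynomial-time algorithm that, for any $S$, either returns a 5-connected graph in $\G$ or determines that there is none.

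\section{Conclusions}\label{sec:conclusion}

We have determined all values of $n$ for which every set of $n$ points in general position admits a 5-connected biplane graph, and we have characterized the sets with this property for all $n\geq 12$. Sets in convex position show that neither the threshold 14 nor the connectivity 5 can be improved.

We have not classified the individual sets with $6\leq n\leq 11$ points. Some of them are good by Lemma~\ref{lem:deep}, but in this range convex position is not the only obstruction. For example, take a convex $(n-1)$-gon and a point just inside the midpoint of one of its edges $e$. Moving this point across $e$ yields a set in convex position and affects only crossings that involve $e$. Since biplane graphs on points in convex position are planar~\cite{BK,BII}, every biplane graph on the original set has at most $3n-5$ edges. For $n\leq 9$, this is less than the $5n/2$ edges that 5-connectivity requires.

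Our construction does not minimize the number of edges, and the question from~\cite{BII} of whether this can be done in polynomial time remains open. Does every sufficiently large set of $n$ points in general position admit a 5-connected biplane graph with only $\lceil 5n/2\rceil$ edges?

\end{document}
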